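\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\pagestyle{plain}

\title{Short proofs in the topology of Kac-Moody groups}
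\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the unitary form of a complex Kac-Moody group, $T$ its maximal torus and $N$ the normalizer of $T$. We give simpler proofs of three theorems of Kitchloo: the coproduct formula for Schubert classes in $H^*(K)$; the finite generation of $H_*(K)$ in positive characteristic, and its failure for $H^*(K)$ and $H^*(K/T)$ when $K$ is not compact; and the stable splitting of $BN\to BK$, equivariantly for the center. Along the way we bound the height of all classes of positive degree in $H^*(K/T,\F_p)$ uniformly, and we write the transfer as a closed formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
The unitary form $K$ of a Kac-Moody group is usually infinite dimensional, yet much of the topology of compact Lie groups carries over to it. Kac \cite{K} described the cohomology of $K$ as a module over that of the flag variety $K/T$. Kitchloo \cite{Ki} then proved three theorems. The first determines the coproduct of the classes that come from $K/T$. The second decides which of the homology and cohomology rings are finitely generated in positive characteristic. The third splits the classifying space $BK$ stably off that of the normalizer $N$ of $T$. For finite root systems the coproduct formula has since been treated in \cite{X}, and extended to oriented theories in \cite{LXZ}, in both cases by equivariant methods. For general Kac-Moody groups we know of no proofs besides Kitchloo's.

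\medskip
\noindent
The purpose of this article is to reprove all three theorems, for every generalized Cartan matrix, by simpler means. There are three simplifications.

\begin{enumerate}
\item The coproduct formula follows at once from the fact that the action of $K$ on $K/T$ commutes with divided differences (Theorem \ref{ring}). This replaces the equivariant Schubert basis and the cellular analysis of $K\times_T K/T$ in \cite[\S 8]{Ki}, on which the finite generation of $H_*(K)$ also rested.

\item The Frobenius map shows that every class of positive degree in $H^*(K/T,\F_p)$ is nilpotent (Theorem \ref{nil}). This replaces the study of Steenrod operations in \cite[\S 7]{Ki}, and gives an explicit exponent.

\item The transfer is given by the single formula \eqref{phi}, and it is well defined because of one inner product computation (Lemma \ref{zeros}). In contrast with \cite[\S 11]{Ki}, we need no complete universe, no homotopy limit of spaces of metrics, no spaces of embeddings, no barycentric subdivision, no decomposition of $BN$ and no spectral sequence.
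\end{enumerate}

\subsection*{Attribution}
No result of \cite{Ki} is assumed, but several ideas are retained from it and from earlier work. Section \ref{sec:dd} is classical \cite{BGG,KK}, and the commutation of left and right operations on flag varieties is a familiar tool (see for instance \cite[\S 2]{LXZ}). Section \ref{sec:kac} condenses Kac's argument \cite{K}. The use of Dickson invariants for classes of degree two is in \cite[\S 6]{Ki}, and the algebra in Section \ref{sec:pont} follows \cite[\S 9]{Ki}. The vector fields $\rho_J$ of Section \ref{sec:tr}, and the idea of interpolating between them, are Kitchloo's. Transfers built from vector fields and fixed point problems go back to \cite{BG,BM,Do}. The contractibility of the building is due to Kitchloo \cite{Th} (see also \cite{BK}); the appendix recalls a proof.

\section{Background and Statement of Results}

\noindent
Fix a generalized Cartan matrix indexed by a finite set $I$. It need not be symmetrizable. Let $\fg$ be the complex Kac-Moody algebra, and $K$ the unitary form of the minimal Kac-Moody group. Write $T$ for the maximal torus, $\ft$ for its Lie algebra, $n$ for its rank, $N$ for its normalizer, and $Z\subseteq T$ for the center of $K$. The Weyl group $W=N/T$ is a Coxeter group on generators $r_i$, $i\in I$, with length function $l$. A subset $J\subseteq I$ determines subgroups $W_J\subseteq W$ and $T\subseteq K_J\subseteq K$, and we put $N_J=N\cap K_J$. The subsets $J$ with $W_J$ finite are called spherical. They form a poset $\cS$.

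\medskip
\noindent
We use the following standard structure theory \cite{KP,Ku}. The group $K$ is connected, and is the direct limit of a sequence of compact Hausdorff subspaces. The space $K/K_J$ is a CW complex with one Schubert cell $\C^{l(w)}$ for each $w$ in the set $W^J$ of minimal coset representatives. The bundle projection $K/T\to K/K_J$ maps the cell of $w\in W^J$ isomorphically to the cell of the same name, and the preimage of the latter is the union of the cells indexed by $wW_J$. For $J\in\cS$, the group $K_J$ is a compact connected Lie group with maximal torus $T$ and simple roots $\alpha_j$, $j\in J$. The roots $\alpha_i$, $i\in I$, regarded as real linear forms on $\ft$, are linearly independent. Finally $K_i/T=\C P^1$, and since the simple coroots are primitive there is a class $\omega_i\in H^2(BT,\Z)$ that restricts to the positive generator of $H^2(K_i/T,\Z)$.

\medskip
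\noindent
Homology and cohomology are taken with coefficients in a field $\F$, and a superscript $+$ denotes the part of positive degree. Let $\pi:K\to K/T$ be the projection and $\psi:K/T\to BT$ its classifying map. Set
\[ H=H^*(K/T),\qquad P=H^*(BT),\qquad S=\psi^*(P),\qquad A=H\otimes_S\F. \]
The Schubert cells give a basis $\delta_w$ of $H_*(K/T)$, with dual basis $\delta^w$ of $H$. The results to be proved are Theorems 2.1, 2.3 and 2.5 of \cite{Ki}.

\begin{thm}\label{A}
The map $\pi^*$ identifies $A$ with a sub Hopf algebra of $H^*(K)$, whose coproduct is induced by
\[ \Delta(\delta^w)=\sum_{uv=w,\ \ l(u)+l(v)=l(w)}\delta^u\otimes\delta^v. \]
\end{thm}

\begin{remark}
The identification of the image of $\pi^*$ is due to Kac \cite{K}. The formula for $\Delta$ is attributed in \cite{Ki} to D. Peterson.
\end{remark}

\begin{thm}\label{B}
Let $\F$ have positive characteristic. Then the Pontrjagin algebra $H_*(K)$ is finitely generated. Each of the algebras $H^*(K)$ and $H^*(K/T)$ is finitely generated precisely when $K$ is a compact Lie group.
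\end{thm}

\begin{thm}\label{C}
The map $\Sigma^\infty BN_+\to\Sigma^\infty BK_+$ has a right homotopy inverse that is equivariant for the action of $BZ$.
\end{thm}

\noindent
Sections \ref{sec:dd} to \ref{sec:pont} prove the first two theorems. Section \ref{sec:tr} proves the third and can be read independently of them.

\section{Divided Differences}\label{sec:dd}

\noindent
The $\C P^1$-bundle $K/T\to K/K_i$ is a pullback of $BT\to BK_i$. Put $H_i=H^*(K/K_i)$ and $P_i=H^*(BK_i)$. The Leray-Hirsch theorem gives
\[ H=H_i\oplus\omega_iH_i,\qquad P=P_i\oplus\omega_iP_i. \]
On either ring define $\partial_i(y+\omega_iz)=z$. These operators commute with $\psi^*$, so they preserve $S$ and the ideal $\cJ=\ker\psi^*$.

\begin{claim}\label{schubert}
The transpose of $\partial_i$ sends $\delta_w$ to $\delta_{wr_i}$ if $l(wr_i)>l(w)$, and to zero otherwise. Consequently a class in $H^+$ killed by every $\partial_i$ is zero.
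\end{claim}

\begin{proof}
The operator $\partial_i$ is integration over the fiber followed by pullback. Its transpose therefore pushes a cycle down to $K/K_i$ and takes the full preimage. If $l(wr_i)>l(w)$, the cell of $w$ maps isomorphically to a cell whose preimage has the single top cell $wr_i$, and all orientations are the complex ones. Otherwise the cell of $w$ maps into a lower skeleton. The last statement holds because each $\delta_w$ with $w\ne1$ is in the image of one of the transposes.
\end{proof}

\begin{claim}\label{leib}
There is a graded algebra automorphism $\sigma_i$ of $P$, preserving $\cJ$, such that for $f\in P$ and for $x$ in $P$ or $H$,
\begin{equation}\label{leibniz}
\partial_i(fx)=\partial_i(f)\,x+\sigma_i(f)\,\partial_i(x).
\end{equation}
\end{claim}

\begin{proof}
Write $\omega_i^2=b\omega_i+c$ with $b,c\in P_i$. Let $\sigma_i$ fix $P_i$ and send $\omega_i$ to the other root $b-\omega_i$ of this quadratic. For $f=y+\omega_iz$ and $x=y'+\omega_iz'$, both sides of \eqref{leibniz} equal $yz'+zy'+bzz'$. Since $\sigma_if=f+(b-2\omega_i)\partial_if$, the ideal $\cJ$ is preserved.
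\end{proof}

\section{The Coproduct of a Schubert Class}

\noindent
Make $R=H_*(K/T)$ into an algebra by setting $\delta_u\delta_v=\delta_{uv}$ if $l(uv)=l(u)+l(v)$, and $\delta_u\delta_v=0$ otherwise. This is the nil-Coxeter algebra. It is generated by the finitely many elements $\delta_{r_i}$, its unit is the class of a point, and its product is dual to $\Delta$. By Claim \ref{schubert}, right multiplication by $\delta_{r_i}$ is the transpose of $\partial_i$.

\medskip
\noindent
The action $\mu:K\times K/T\to K/T$ makes $R$ a left $H_*(K)$-module. We denote this module structure by a dot.

\begin{thm}\label{ring}
For $a\in H_*(K)$ and $x\in R$ we have $a\cdot x=\pi_*(a)\,x$. In particular $\pi_*:H_*(K)\to R$ is a homomorphism of algebras.
\end{thm}

\begin{proof}
The map $\mu$ is a map of oriented $\C P^1$-bundles over the action $K\times K/K_i\to K/K_i$. Hence $\mu^*\partial_i=(1\otimes\partial_i)\mu^*$, or dually $a\cdot(x\delta_{r_i})=(a\cdot x)\delta_{r_i}$. So $x\mapsto a\cdot x$ is a map of right $R$-modules, and must be left multiplication by $a\cdot 1=\pi_*(a)$. As $\pi$ is equivariant, $\pi_*(ab)=a\cdot\pi_*(b)=\pi_*(a)\pi_*(b)$.
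\end{proof}

\section{The Image of $\pi^*$}\label{sec:kac}

\noindent
In this section we prove Kac's structure theorem. One lemma supplies both of the freeness statements that it needs.

\begin{lemma}\label{free}
Let $M$ be a nonnegatively graded $P$-module killed by $\cJ$, with linear operators $\partial_i$ of degree $-2$ satisfying \eqref{leibniz} for $x\in M$. Then $M$ is free over $S=P/\cJ$.
\end{lemma}

\begin{proof}
Lift a basis of $M/P^+M$ to homogeneous generators $m_a$ of $M$. Let $M_d$ be the submodule generated by the elements of degree less than $d$. It is stable under every $\partial_i$. A nontrivial relation among the $m_a$ would give, for some $d$,
\[ \sum_{\deg m_a=d}s_am_a\in M_d, \]
with $s_a\in S$ of a common degree and not all zero. Choose this common degree to be minimal. It is positive, because the degree $d$ part of $M_d$ lies in $P^+M$. Applying $\partial_i$ gives $\sum\partial_i(s_a)m_a\in M_d$, so $\partial_i(s_a)=0$ for all $i$ and $a$ by minimality. Then every $s_a$ vanishes by Claim \ref{schubert}, a contradiction.
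\end{proof}

\noindent
We also use a theorem of Vasconcelos (\cite{V}, \cite[Theorem 19.9]{Ma}): in a Noetherian local ring $O$, a proper ideal $\mathfrak a$ of finite projective dimension, with $\mathfrak a/\mathfrak a^2$ free over $O/\mathfrak a$, is generated by a regular sequence. By localizing at $P^+$, the same holds for homogeneous ideals of $P$, with a homogeneous sequence.

\begin{thm}[Kac]\label{kac}
The $S$-module $H$ is free. The map $\pi^*$ induces an injection $A\to H^*(K)$, and $H^*(K)$ is a free $A$-module of finite rank.
\end{thm}

\begin{proof}
Lemma \ref{free} applies to $H$. It also applies to $\cJ/\cJ^2$, since $\partial_i$ preserves $\cJ^2$ by Claim \ref{leib}. Thus $\cJ$ is generated by a regular sequence. The Koszul resolution on this sequence shows that $\Tor^P(S,\F)$ is an exterior algebra $\Lambda(x_1,\dots,x_r)$ on classes in $\Tor_1$.

In the Serre spectral sequence of $T\to K\to K/T$, the term $(E_2,d_2)$ is the Koszul complex $H\otimes H^*(T)$, so that $E_3^{*,j}=\Tor^P_j(H,\F)$. Since $H$ is free over $S$, we get isomorphisms of algebras
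\[ E_3\cong H\otimes_S\Tor^P(S,\F)\cong A\otimes\Lambda(x_1,\dots,x_r). \]
This algebra is generated by its rows $j=0,1$, so all later differentials vanish. The bottom row $A$ is therefore the image of $\pi^*$, and lifts of the $2^r$ exterior monomials form an $A$-basis of $H^*(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The image of $\pi^*$ is $A$ by Theorem \ref{kac}. The dual of Theorem \ref{ring} says that $\pi^*:(H,\Delta)\to H^*(K)$ is a map of coalgebras. Its image is thus a connected graded sub bialgebra, hence a sub Hopf algebra, with the stated coproduct.
\end{proof}

\section{Nilpotence in Positive Characteristic}

\noindent
In this section and the next, $\F$ has characteristic $p>0$. Recall that $n$ is the rank of $T$.

\begin{thm}\label{nil}
Let $q=p^{n+1}$. Then $x^q=0$ for every $x\in H^+$. In particular $S$ is finite dimensional.
\end{thm}

\begin{proof}
Taking $q$-th powers is additive, so we may assume $\F=\F_p$. Consider the Dickson polynomial
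\[ \Pi(X)=\prod_{\lambda\in H^2(BT)}(X-\lambda)=X^{p^n}+\sum_{j<p^n}c_jX^j,\qquad c_j\in P^+. \]
Each $\sigma_i$ permutes the factors, so it fixes $c_j$. By \eqref{leibniz} we have $\partial_i(c_j^p)=p\,c_j^{p-1}\partial_i(c_j)=0$, and so $c_j^p$ vanishes in $H$ by Claim \ref{schubert}. The equation $\Pi(\omega_i)^p=0$ now reads $\omega_i^q=0$ in $H$.

Given $x\in H^+$ and $i\in I$, write $x=y+\omega_iz$ with $y,z\in H_i$. Then $x^q=y^q\in H_i$. So $x^q$ is killed by every $\partial_i$, and is zero. Finally, $S$ is generated by $n$ nilpotent elements.
\end{proof}

\begin{corr}\label{notfg}
Each of $H^*(K/T)$ and $H^*(K)$ is finitely generated if and only if $K$ is a compact Lie group.
\end{corr}

\begin{proof}
For a compact Lie group both algebras are finite dimensional. For the converse, note that by Theorem \ref{kac} every class of large degree in $H^*(K)$ lies in the ideal generated by $A^+$, and that $A^+$ consists of central nilpotent elements. So in both algebras every class of positive degree is nilpotent, and finite generation implies finite dimension. If $H^*(K)$ is finite dimensional, then so is $A$, and so is $H\cong S\otimes A$. If $H$ is finite dimensional, then $W$ is finite and $K$ is a compact Lie group.
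\end{proof}

\section{Generators for the Pontrjagin Ring}\label{sec:pont}

\noindent
We use the Milnor-Moore theorem \cite[Theorem 4.4]{MM}: if $M$ is a connected left module coalgebra over a connected graded Hopf algebra $\Gamma$ over $\F$, and $\gamma\mapsto\gamma\cdot1$ is injective, then $M$ is a free $\Gamma$-module. Together with Corollary \ref{notfg}, the next result completes the proof of Theorem \ref{B}.

\begin{thm}
The algebra $H_*(K)$ is finitely generated.
\end{thm}

\begin{proof}
Let $U\subseteq R$ be the image of $\pi_*$. It is the Hopf algebra dual to $A$. With the coproduct induced by the diagonal of $K/T$, the coalgebra $R$ is a module coalgebra over $H_*(K)$. By Theorem \ref{ring} this action factors through left multiplication by $U$. Hence $R$ is free over $U$: multiplication $U\otimes C\to R$ is bijective for some graded subspace $C$ containing $1$. Comparing Poincar\'e series with $H\cong A\otimes S$, we see that $C$ has the same series as $S$. By Theorem \ref{nil} it vanishes above some degree $s$.

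Let $U'\subseteq U$ be the subalgebra generated by the elements of degree at most $s+2$. For reasons of degree $C\delta_{r_i}\subseteq U'C$. So $U'C$ is a right ideal of $R$ containing $1$. Thus $U'C=R$, which forces $U'=U$. Hence $U$ is finitely generated.

Now let $\Gamma\subseteq H_*(K)$ be the sub Hopf algebra dual to $H^*(K)/A^+H^*(K)$. By Theorem \ref{kac} it is finite dimensional, and $H_*(K)$ has the Poincar\'e series of $\Gamma\otimes U$. Since $H_*(K)$ is free over $\Gamma$, the quotient $H_*(K)/\Gamma^+H_*(K)$ has the series of $U$. The homomorphism $\pi_*$ kills $\Gamma^+$, so it maps this quotient onto $U$, and therefore $\ker\pi_*=\Gamma^+H_*(K)$. By induction on the degree, $H_*(K)$ is generated by a basis of $\Gamma^+$ together with lifts of the generators of $U$.
\end{proof}

\section{A Formula for the Stable Transfer}\label{sec:tr}

\noindent
Let $D$ be the nerve of $\cS$, a finite simplicial complex. A point of $D$ is a family $t=(t_J)_{J\in\cS}$ of nonnegative numbers with sum one, whose support is a chain. Write $J(t)$ and $L(t)$ for the smallest and largest members of this chain. The topological Tits building is the $K$-space
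\[ X=(K/T\times D)/\sim,\qquad (kT,t)\sim(k'T,t)\ \text{ if }\ kK_{J(t)}=k'K_{J(t)}. \]
It is contractible (Theorem \ref{building}). We will write down a $K_{J(t)}$-equivariant stable map $S^0\to (K/N)_+$ that depends continuously on $t\in D$.

\subsection*{The orbits and their tubes}
Let $v\in\End(\fg)$ be the projection onto the Cartan subalgebra along the root spaces. The group $K$ acts on $\End(\fg)$ by conjugation, and $N$ fixes $v$. For $J\in\cS$, let $M_J$ be the $K_J$-orbit of $v$, and let $V_J$ be the real span of $M_J$.

Let $\fk_J$ be the Lie algebra of $K_J$, with an invariant inner product. As a $K_J$-module, $\fg$ is the direct sum of $\fk_J\otimes\C$ and the sum of the remaining root spaces. The operator $kv\in M_J$ kills the second summand, and restricts on $\fk_J$ to the orthogonal projection onto $\Ad(k)\ft$. Hence
\[ M_J=K_J/N_J\subseteq K/N, \]
and $V_J$ may be viewed as a space of symmetric operators on $\fk_J$. So $V_J$ is finite dimensional, and $\la x,y\ra=\tr(xy)$ is a $K_J$-invariant inner product on it. For $J\subseteq L$ the inclusion $V_J\subseteq V_L$ is a $K_J$-equivariant isometry. The center $Z$ acts trivially on all these spaces.

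Let $\cU_J\subseteq V_J$ be the closed $\epsilon$-neighborhood of $M_J$. We fix $\epsilon>0$ so small that, for every $J\in\cS$, each $x\in\cU_J$ has a unique nearest point $\nu(x)\in M_J$. The map $\nu:\cU_J\to M_J$ is continuous and $K_J$-equivariant. Any $\xi\in\ft$ acts skew-symmetrically on $V_J$, and $\xi\nu(x)$ is tangent to $M_J$ at $\nu(x)$. Therefore
\begin{equation}\label{orth}
\la\xi x,\nu(x)\ra=-\la x-\nu(x),\xi\nu(x)\ra=0.
\end{equation}

Choose $\rho_J\in\ft$ with $\alpha_i(\rho_J)=0$ for $i\in J$ and $\alpha_i(\rho_J)=1$ for $i\notin J$. For $t\in D$ put $\rho_t=\sum t_J\rho_J$. Then $\alpha_i(\rho_t)\ge0$, with equality exactly when $i\in J(t)$.

\begin{claim}\label{fixed}
Let $J(t)\subseteq L\in\cS$. The points of $M_L$ killed by $\rho_t$ are those of $M_{J(t)}$. Consequently, if $x\in\cU_L$ and $\rho_tx=0$, then $\nu(x)\in M_{J(t)}$.
\end{claim}

\begin{proof}
A root of $K_L$ vanishes on $\rho_t$ exactly when it is a root of $K_{J(t)}$. So the centralizer of $\rho_t$ in $\fk_L$ is $\fk_{J(t)}$. Now $\rho_t$ kills $kv$ if and only if $\rho_t\in\Ad(k)\ft$, that is, if and only if $\Ad(k)\ft\subseteq\fk_{J(t)}$. By the conjugacy of maximal tori in $K_{J(t)}$, this means $kv\in M_{J(t)}$. The second statement follows from the equivariance of $\nu$.
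\end{proof}

\noindent
Taking $t$ to be a vertex $J\subseteq L$, we see that $\rho_J$ kills $V_J$. Hence $\cU_L\cap V_J=\cU_J$, and the two maps $\nu$ agree there. This justifies writing $\nu$ without a subscript.

\subsection*{The formula}
Let $\V=\bigoplus_{J\in\cS}V_J$ be the external orthogonal sum. For $t\in D$ define a $T$-equivariant linear map
\[ a_t:\V\to V_{L(t)},\qquad a_t(u)=\sum_J\sqrt{t_J}\,u_J, \]
and let $a_t^*$ be its adjoint. For $y\in V_{J(t)}$ we have $a_t^*y=(\sqrt{t_J}\,y)_J$, and so $a_ta_t^*y=y$. On the set $\Omega=\{(t,u)\in D\times\V: a_tu\in\cU_{L(t)}\}$ define
\begin{equation}\label{phi}
\varphi_t(u)=u+a_t^*\bigl(\rho_tx-\nu(x)\bigr)\in\V,\qquad\text{where } x=a_tu.
\end{equation}
Over a closed simplex of $D$ with largest vertex $L$, nothing changes if we replace $L(t)$ by $L$. Hence $\Omega$ is closed and $\varphi$ is continuous.

\begin{lemma}\label{zeros}
If $\varphi_t(u)=0$, then $x=a_tu$ lies in $M_{J(t)}$.
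\end{lemma}

\begin{proof}
Since $\rho_t$ is skew-symmetric and commutes with $a_t$, equation \eqref{orth} gives
\[ \la\varphi_t(u),\rho_tu\ra=\la\rho_tx-\nu(x),\rho_tx\ra=|\rho_tx|^2. \]
So $\rho_tx=0$, and $\nu(x)\in M_{J(t)}$ by Claim \ref{fixed}. Now \eqref{phi} says that $u=a_t^*\nu(x)$. Applying $a_t$ gives $x=\nu(x)$.
\end{proof}

\noindent
The difference $\varphi_t(u)-u$ is bounded on $\Omega$, so $\varphi:\Omega\to\V$ is proper. By the lemma it has no zero on the closed set $\partial\Omega$ where $|x-\nu(x)|=\epsilon$. We may therefore fix $0<\eta\le\epsilon$ with $|\varphi|\ge\eta$ on $\partial\Omega$.

\medskip
\noindent
For a Euclidean space $V$, let $S^V$ be its one point compactification, and put
\[ S^V_\eta=V/\{z:|z|\ge\eta\},\qquad Q_V=\Map_*\bigl(S^V,(K/N)_+\wedge S^V_\eta\bigr). \]
The group $K$ acts on $Q_V$ through its action on $K/N$. A linear isometric embedding $\gamma:V\to V'$ induces a suspension map $\gamma_*:Q_V\to Q_{V'}$, functorially and continuously in $\gamma$. Namely, if $g(u)=y\wedge z$ and $u'\perp\gamma V$, then $(\gamma_*g)(\gamma u+u')=y\wedge(\gamma z+u')$. The collapse maps $S^V\to S^V_\eta$ are homotopy equivalences compatible with suspension. So $Q=\colim_mQ_{\R^m}$ is a model for the $K$-space $\Omega^\infty\Sigma^\infty(K/N)_+$.

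\medskip
\noindent
Define $g_t\in Q_\V$ by
\[ g_t(u)=\nu(a_tu)\wedge\varphi_t(u)\quad\text{if }(t,u)\in\Omega,\qquad g_t(u)=*\quad\text{otherwise}. \]
The first expression is the base point on $\partial\Omega$, and outside a compact subset of $\Omega$. Hence $g$ is continuous on $D\times S^\V$.

\begin{claim}\label{equiv}
Let $\V_t=\bigoplus_{t_J>0}V_J$, a representation of $K_{J(t)}$. Then $g_t$ is the suspension of a $K_{J(t)}$-equivariant map $g'_t:S^{\V_t}\to(K/N)_+\wedge S^{\V_t}_\eta$. At a vertex $J$ of $D$ this map is
\[ g'_J(u)=\nu(u)\wedge(u-\nu(u)),\qquad u\in\cU_J. \]
\end{claim}

\begin{proof}
The map $a_t$ kills $\V_t^\perp$, and $a_t^*$ takes values in $\V_t$. So $\varphi_t(u+u')=\varphi_t(u)+u'$ for $u\in\V_t$ and $u'\in\V_t^\perp$, and $g_t$ is the suspension of its restriction $g'_t$. The group $K_{J(t)}$ commutes with $a_t|_{\V_t}$, with its adjoint and with $\nu$, and it centralizes $\rho_t$. This gives equivariance. At a vertex $J$, the map $a_t|_{\V_t}$ is the identity of $V_J$, on which $\rho_J$ acts as zero.
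\end{proof}

\subsection*{The splitting}
Let $E\to B=B(K/Z)$ be Milnor's universal bundle, with the weak topology and with $K$ acting on the right. Like $K$, the spaces $E$ and $E/K_J$ are direct limits of sequences of compact Hausdorff spaces, so they are paracompact.

\begin{thm}\label{fiberwise}
The bundle $E/N\to B$, with fiber $K/N$, has a fiberwise stable section. That is, the map $\Sigma^\infty_B(E/N)_+\to\Sigma^\infty_BB_+$ of fiberwise suspension spectra has a right homotopy inverse over $B$.
\end{thm}

\begin{proof}
Each Euclidean vector bundle $E\times_{K_J}V_J\to E/K_J$ has a Gauss map to $\R^\infty$ that is linear and isometric on fibers. Place the targets for the various $J\in\cS$ in mutually orthogonal subspaces of $\R^\infty$. We obtain isometric embeddings $\gamma_e:\V\to\R^\infty$, continuous in $e\in E$, with $\gamma_{ek}(u)=\gamma_e(ku)$ for $k\in K_J$ and $u\in V_J$. Define
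\[ \Phi:E\times D\to Q,\qquad\Phi(e,t)=(\gamma_e)_*\,g_t=(\gamma_e|_{\V_t})_*\,g'_t. \]
Let $k\in K_{J(t)}$, regarded as an isometry of $\V_t$. The equivariance of $g_t'$ says that $k_*g'_t=k^{-1}\cdot g'_t$. Hence $\Phi(ek,t)=k^{-1}\cdot\Phi(e,t)$.

The space $E\times_KX$ is the quotient of $E\times D$ by the relations $(ek,t)\sim(e,t)$ for $k\in K_{J(t)}$. So $[e,t]\mapsto[e,\Phi(e,t)]$ is a well defined map over $B$,
\[ E\times_KX\longrightarrow E\times_KQ. \]
Since $X$ is contractible, $E\times_KX\to B$ has a section, unique up to homotopy. We obtain a section of $E\times_KQ\to B$, which is to say a fiberwise stable map
\[ \tau:\Sigma^\infty_BB_+\longrightarrow\Sigma^\infty_B(E/N)_+. \]

Following $\tau$ by the projection gives a self-map $\chi$ of $\Sigma^\infty_BB_+$, or equivalently a map $B\to\Omega^\infty S^\infty$. As $E\times D$ is connected, its degree can be read off at any $t\in D$. At the vertex $J=\varnothing$ we have $M_J=\{v\}$ and $g'_J(u)=v\wedge(u-v)$, so the degree is one. The degree one component of $\Omega^\infty S^\infty$ is a connected $H$-space under composition, so $\chi$ has a homotopy inverse. Then $\tau\circ\chi^{-1}$ is the required section.
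\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The map $BK\to B$ is a principal $BZ$-bundle, and the pullback of $E/N\to B$ along it is $BN\to BK$, with its action of $BZ$. Pull back the section of Theorem \ref{fiberwise}. Since $BZ$ acts on $BK$ by maps over $B$, the result is a $BZ$-equivariant fiberwise stable section of $BN\to BK$. Collapsing the section of base points gives an equivariant map $\Sigma^\infty BK_+\to\Sigma^\infty BN_+$ that is right inverse, up to homotopy, to the projection.
\end{proof}

\begin{remark}
The map $g'_J$ of Claim \ref{equiv} is the Pontrjagin-Thom map that defines the Becker-Gottlieb transfer \cite{BG} for $BN_J\to BK_J$. So $\tau$ restricts to the classical transfer over every $BK_J$ with $J\in\cS$. Pulling back to $B(K/Z')$ instead of $BK$ gives the splitting for the quotient of $K$ by any closed central subgroup $Z'$. These are the two supplements to Theorem \ref{C} recorded in \cite[\S 11]{Ki}.
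\end{remark}

\section{Appendix}

\noindent
For completeness we prove the fact about the building that was used above. The argument is the usual induction on length, as for the Davis complex of a Coxeter group \cite{Da}.

\begin{thm}[\cite{Th}]\label{building}
The space $X$ is contractible.
\end{thm}

\begin{proof}
Let $X_m\subseteq X$ be the image of the product of $D$ with the $2m$-skeleton of $K/T$. Then $X_0=D$ is a cone with vertex $\varnothing$.

For $w\ne1$, the set $I_w=\{i:l(wr_i)<l(w)\}$ is nonempty and spherical \cite[Lemma 4.7.2]{Da}, and $w\in W^J$ if and only if $J\cap I_w=\varnothing$. Let $D_w\subseteq D$ be the set of $t$ for which $J(t)$ meets $I_w$. It is the nerve of the poset of all $J\in\cS$ that meet $I_w$. The inclusions $J\supseteq J\cap I_w\subseteq I_w$ contract this nerve. So $D_w$ is a deformation retract of $D$.

If $t\notin D_w$, the cell of $w$ maps homeomorphically to a cell of $K/K_{J(t)}$. If $t\in D_w$, it maps into a lower skeleton. Thus $X_m$ is obtained from $X_{m-1}$ by attaching, for each $w$ of length $m$, a copy of $e^{2m}\times D$ along $(\partial e^{2m}\times D)\cup(e^{2m}\times D_w)$, where $e^{2m}$ is a closed disc. This subspace is a deformation retract of $e^{2m}\times D$. Hence each $X_m$ deformation retracts to $X_{m-1}$, and the union $X$ is contractible.
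\end{proof}

\end{document}
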